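\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the characterization of Prym varieties by a pair of quadrisecants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Grushevsky--Krichever characterization of Prym varieties by a symmetric pair of quadrisecant planes, and by a cubic equation on the theta divisor. It uses neither integrable hierarchies nor commuting difference operators. We assume that one of the points involved generates the abelian variety. This hypothesis is used in the original proof but is missing from the original statement, and we show that the statement is false without it.
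\end{abstract}

\section{Introduction}

Let $\G$ be a connected nodal curve of arithmetic genus $2g+1$ over $\bbC$, and let $\s$ be an involution of $\G$ which fixes exactly the nodes and preserves the branches there. We call $(\G,\s)$ a \emph{Beauville pair}; for smooth $\G$ this is an unramified double cover. By Mumford \cite{mum} and Beauville \cite[\S\S3, 6]{be}, the identity component $P$ of $\ker(1+\s)\subset J(\G)$ is an abelian variety of dimension $g$, the Prym variety. If $N$ is the normalization of $\G$, then the pull-back $\iota:P\to J(N)$ is an isogeny onto $(1-\s)J(N)$, and the polarization of $J(N)$ induces twice a principal polarization on $P$. The resulting principally polarized abelian variety (ppav) belongs to the closure $\overline{\cP}_g\subset\cA_g$ of the locus $\cP_g$ of Prym varieties of unramified covers.

Write a ppav as $X=\bbC^g/(\bbZ^g+B\bbZ^g)$, and let
$$
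\theta(z)=\sum_{m\in\bbZ^g}e^{2\pi i(m,z)+\pi i(m,Bm)},\qquad
\wt K(z)=\Big(\sum_{m\in 2\bbZ^g+\e}e^{2\pi i(m,z)+\frac{\pi i}{2}(m,Bm)}\Big)_{\e\in\{0,1\}^g}.
$$
The map $\wt K$ lifts the Kummer map $K:X\to\bbP^{2^g-1}$. We put $\theta_v(z):=\theta(z+v)$, and denote the divisors of $\theta$ and $\theta_v$ by $\Theta$ and $\Theta_v$.

Gunning \cite{gun} and Welters \cite{wel} characterized Jacobians by a curve of trisecant lines of $K(X)$. Debarre \cite{deb2} showed that one trisecant is enough under a density hypothesis, and Krichever \cite{kr} removed that hypothesis; for algebraic proofs in the degenerate cases see \cite{acp}. For Prym varieties the trisecants are replaced by the quadrisecant planes of Fay \cite{fay} and Beauville--Debarre \cite{bd}. Curves of such planes are studied, under additional hypotheses, in \cite{deb1,ab}. One plane does not suffice to characterize Prym varieties \cite{bd}, and the theorem of Grushevsky and Krichever \cite{gk} (see also \cite{ks}) uses a symmetric pair. Their proof, the only one we know of, develops a discrete Novikov--Veselov hierarchy, constructs wave solutions with normalized monodromy and a ring of commuting difference operators, and then appeals to \cite{krp} for the singularities of the spectral curve. We give a proof that needs none of these steps.

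The statement in \cite{gk} requires a correction. Say that a point \emph{generates} $X$ if its multiples are Zariski dense. The argument of \cite{gk} uses that the point $U$ below generates $X$ (see the proof of Lemma 5.2 in the arXiv version), but the theorem there does not assume it. \emph{Without this assumption the theorem is false for every $g\ge7$}, even if the two planes are distinct and $U,V$ together generate a dense subgroup; see Proposition \ref{example}. We therefore prove the theorem with this hypothesis. We also require the constants to be non-zero, since for $c_3=0$ and $V=-U$ condition $(C)$ is empty. Nothing is assumed about the endomorphisms of $X$, the singularities of $\Theta$, or trisecants.

The paper is organized as follows. Section 2 derives the quadrisecant identities on a Prym variety by the usual Riemann--Roch argument. Section 3 puts the equations in a symmetric form, that of Miwa's discrete BKP equation \cite{mi}. In Section 4 we solve them in formal series. The order by order method is that of \cite{wel,adc,deb2}, and moving the obstruction along an orbit is an idea of \cite{deb2,kr,gk}. In Section 5 we define the spectral curve $N$ directly as a curve of solutions. Following \cite{gun,deb1}, we look at the zeros and poles of the coefficients, and combine two solutions into a new secant relation. The main new step is to compute the divisor on $N\times N$ of the coefficient of that relation. This one divisor gives the involution, the polarization and the nodes. Section 6 contains the counterexample.

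\begin{theo}[Main theorem]\label{main}
Let $(X,\Theta)$ be an indecomposable ppav. Consider vectors $A,U,V,W\in\bbC^g$ representing distinct points of $X\setminus X[2]$, with $U$ generating $X$, and constants $c_1,c_2,c_3,w_1,w_2,w_3\in\bbC^*$. For each of the three conditions below, such data satisfying it exist if and only if $X$ is the Prym variety of a Beauville pair with $\G$ irreducible. In particular, they exist if $X\in\cP_g$, and their existence implies $X\in\overline{\cP}_g$.

\smallskip
$(A)$ For all $Z\in\bbC^g$ and $n,m\in\bbZ$,
\begin{equation}\label{A}
\psi_{n+1,m+1}-u_{n,m}(\psi_{n+1,m}-\psi_{n,m+1})-\psi_{n,m}=0,
\end{equation}
where, with $z=Z+nU+mV$ and $\nu\in\{0,1\}$ the parity of $n+m$,
\begin{align*}
u_{n,m}&=c_3\,(c_1^{2m+1}c_2^{2n+1})^{1-2\nu}\,
\frac{\theta(z+U+\nu W)\,\theta(z+V+\nu W)}{\theta(z+U+V+(1-\nu)W)\,\theta(z+(1-\nu)W)},\\
\psi_{n,m}&=w_1^nw_2^mw_3^\nu\,(c_1^mc_2^n)^{1-2\nu}\,\frac{\theta(z+A+\nu W)}{\theta(z+(1-\nu)W)}.
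\end{align*}

$(B)$ For both choices of sign,
\begin{multline*}
w_1w_2(c_1c_2)^{\pm1}\wt K\Big(\frac{A+U+V\mp W}2\Big)
-w_1c_3(w_3c_1)^{\pm1}\wt K\Big(\frac{A+U-V\pm W}2\Big)\\
+w_2c_3(w_3c_2)^{\pm1}\wt K\Big(\frac{A-U+V\pm W}2\Big)
-\wt K\Big(\frac{A-U-V\mp W}2\Big)=0.
\end{multline*}

$(C)$ For both choices of sign, the following holds on $\Theta$:
\begin{multline*}
c_1^{\mp2}c_3^2\,\theta_{U-V}\,\theta_{-U\pm W}\,\theta_{V\pm W}
+c_2^{\mp2}c_3^2\,\theta_{V-U}\,\theta_{U\pm W}\,\theta_{-V\pm W}\\
=(c_1c_2)^{\mp2}\,\theta_{-U-V}\,\theta_{U\pm W}\,\theta_{V\pm W}
+\theta_{U+V}\,\theta_{-U\pm W}\,\theta_{-V\pm W}.
\end{multline*}
\end{theo}

The six monomials in the $c_i,w_i$ that occur in $(B)$ are multiplicatively independent. So $(B)$ says just that each of the two quadruples satisfies a linear relation with all coefficients non-zero.

\begin{cor}[Geometric form]
Let $X$ be indecomposable, and let $p_1,\dots,p_4\in X$ be points, one of which generates $X$, with the $2p_i$ distinct and $4p_i\ne0$. Divide the points $K(p_1\pm p_2\pm p_3\pm p_4)$ into two quadruples according to the product of the signs. If each quadruple is coplanar, with no three points on a line, then $X\in\overline{\cP}_g$.
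\end{cor}
\begin{proof}
Since $K$ is even, the hypothesis is symmetric in the $p_i$, and we may assume that $p_2$ generates $X$. Then $(B)$ holds with $A/2,U/2,V/2,W/2$ lifting $p_1,\dots,p_4$.
\end{proof}

The theorem says exactly which indecomposable points of $\overline{\cP}_g$ satisfy the conditions; the remaining ones are discussed in Remark \ref{boundary}. For simple $X$, the generating hypothesis of the corollary excludes only the case of four torsion points. We do not know whether it can be dropped in that case.

\section{Quadrisecants of Prym varieties}

\noindent{\bf General notation.} Throughout, $X$ is indecomposable. We use the following standard facts, for which see \cite{bl}.
\begin{itemize}
\item[(T1)] $\Theta$ is reduced and irreducible, and $H^0(X,\cO(\Theta_v))=\bbC\theta_v$. If $u\ne v$ in $X$, then $\cO(\Theta_u-\Theta_v)$ has no cohomology; in particular $\Theta_u\not\sim\Theta_v$.
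\item[(T2)] $H^0(\Theta,\cO(\Theta_v))=\bbC\theta_v$ if $v\neq0$ in $X$, and $\delta\mapsto\partial_\delta\theta|_\Theta$ is an isomorphism from $\bbC^g$ onto $H^0(\Theta,\cO(\Theta))$.
\item[(T3)] $\theta_u(z)\theta_v(z)=\wt K(z+\frac{u+v}2)\cdot\wt K(\frac{u-v}2)$, and the components of $\wt K$ are linearly independent.
\item[(T4)] Let $f:N\to X$ be a morphism from a smooth projective curve. The transpose of $f_*:J(N)\to X$ with respect to the principal polarizations is $\hat f(v):=f^*\cO(\Theta_z-\Theta_{z+v})$, for any $z$. The degree of $f^*\Theta$ is the trace of $f_*\hat f$ on $\bbC^g$.
\end{itemize}

The next lemma serves for both directions of the theorem.

\begin{lem}\label{nonspecial}
Let $\G$ be an irreducible nodal curve with an involution $\s\ne1$, let $f:\G\to X$ satisfy $f\s=-f$, and let $z\notin\Theta$. If a line bundle $L$ is isomorphic to $\cO(p-\s p+f^*\Theta_{z+f(p)})$ for general $p$, then $h^1(L)=0$.
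\end{lem}
\begin{proof}
As $\theta(z)\ne0$, the effective divisor $p+f^*\Theta_{z+f(p)}$ does not contain $\s p$. Hence $h^0(L(\s p))>h^0(L)$. By Riemann--Roch every section of $\omega_\G\otimes L^{-1}$ vanishes at the general point $\s p$, and so is zero.
\end{proof}

\begin{prop}[cf.\ \cite{fay,bd,gk}]\label{direct}
If $X$ is the Prym variety of a Beauville pair with $\G$ irreducible, then $(B)$ holds for some data as in Theorem \ref{main}.
\end{prop}
\begin{proof}
Fix a smooth point $p_0$ and $v_0\in X$ with $2v_0=(1-\s)[p_0-\s p_0]$. The Abel--Prym map $f(p):=(1-\s)[p-p_0]+v_0$, defined on the smooth locus, satisfies
\begin{equation}\label{AP}
f(p)+f(q)=[p+q-\s p-\s q],\qquad f\s=-f .
\end{equation}
It extends to the normalization $N$, and it descends to $\G$. Indeed, let $p$ approach a node along a branch with odd coordinate $t$. Then $p-\s p$ has local equation $(t-t(p))/(t+t(p))$ on this branch and $-1$ on the other. So along either branch $\cO(p-\s p)$ tends to the trivial bundle reglued by $-1$ at the node.

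We have $\iota f_*=1-\s$. Since $\iota^t\iota=2$, the map $\iota\iota^t$ is twice the orthogonal projection onto $\iota(X)$, which is also $1-\s$. Hence $f_*=\iota^t$ and $\hat f=\iota$. There is no non-zero homomorphism from $X$ to the torus $\ker(J(\G)\to J(N))$, so (T4) gives
\begin{equation}\label{pull}
f^*\cO(\Theta_z-\Theta_{z+v})=v\ \text{ in }J(\G),\qquad \deg f^*\Theta=2g.
\end{equation}
Let $z\notin\Theta$. By \eqref{pull}, $L=\cO(p-\s p+f^*\Theta_{z+f(p)})$ is independent of $p$, and $\chi(L)=0$. By Lemma \ref{nonspecial}, $L$ has no sections.

Take very general $p_1,p_2,p_3\in\G$ and lifts $u_i\in\bbC^g$ of $f(p_i)$. Let $A=A(q)$ be a multivalued lift of $f(q)$, and let $\{i,j,k\}=\{1,2,3\}$. By \eqref{AP} and \eqref{pull} there is a multivalued meromorphic function $m_i(q)$, independent of $z$ and with divisor $p_j+p_k-\s p_j-\s p_k$, such that $m_i\,\theta(z+A+u_j+u_k)/\theta(z+A)$ is single-valued on $\G$. Let $\mu_i\in\bbC^*$ be the value of $m_i$ at $\s p_i$, for the lift $A=-u_i$. As a function of $q$, the expression
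$$
\theta(z)\,\theta(z+A+u_1+u_2+u_3)-\sum_{i=1}^3\frac{\mu_i}{m_i(q)}\,\theta(z+A+u_i)\,\theta(z+u_j+u_k)
$$
is a section of $f^*\cO(\Theta_{z+u_1+u_2+u_3})$ with at most simple poles at the $p_i$, and it vanishes at the $\s p_i$. By \eqref{AP} and \eqref{pull} it is thus a section of $L$, and hence zero.

Fix a general $q$ and put $(U,V,W)=(u_1,u_2,u_3)$. By (T3) we get the lower relation in $(B)$, with non-zero coefficients. Replacing $(p_3,u_3)$ by $(\s p_3,-u_3)$ gives the upper one. Finally, $f_*$ is onto, so $f(\G)$ lies in none of the countably many proper algebraic subgroups of $X$. Therefore $U$ generates $X$.
\end{proof}

\section{A symmetric form of the difference equation}

\noindent{\bf Notation.} We treat $\pm U,\pm V,\pm W$ as six distinct labels. A \emph{triple} $(a,b,c)$ consists of one label from each opposite pair, in any order. Define constants by
\begin{gather*}
w_U=w_1,\quad w_V=w_2,\quad w_W=w_3,\qquad w_{-a}=w_a^{-1},\\
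\g_{VW}=c_1^{-1},\quad \g_{UW}=c_2^{-1},\quad \g_{UV}=c_3^{-1},\qquad
\g_{ba}=-\g_{ab},\quad \g_{-a,b}=\g_{a,-b}=\g_{ab}^{-1}.
\end{gather*}
We keep $U,V,W$ and the $c_i$ fixed, and regard $x=(A,w)\in\bbC^g\times(\bbC^*)^3$ as a variable, with $x^{-1}:=(-A,w^{-1})$. Consider the functions of $z$
$$
t_{ab}:=\g_{ab}\,\theta_{a+b},\qquad \phi_a=\phi_a(x):=w_a\,\theta_{A+a},
$$
and, for each triple,
\begin{equation}\label{F}
F_{abc}:=\phi_at_{bc}+\phi_bt_{ca}+\phi_ct_{ab}+w_aw_bw_c\,\g_{ab}\g_{bc}\g_{ca}\,\theta\,\theta_{A+a+b+c}.
\end{equation}
This is alternating in $a,b,c$. Comparing terms, we find
\begin{align}
F_{abc}(x;z)&=-w_aw_b\,\g_{ac}\g_{bc}\,F_{-a,-b,c}(x;z+a+b),\label{shift}\\
F_{abc}(x^{-1};z)&=F_{-a,-b,-c}(x;-z).\label{inv}
\end{align}
(In \eqref{shift} the first two terms of \eqref{F} are exchanged, and so are the last two.) Let $\e_a$ be the sign of the label $a$. For $c=\pm W$, with sums over $a=\pm U$ and $b=\pm V$, we have
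\begin{equation}\label{syz}
\sum\e_a\e_b\,t_{-a,c}\,t_{-b,c}\,F_{abc}=\phi_c\,T_c\ \text{ on }\Theta,
\qquad T_c:=\sum\e_a\e_b\,t_{-a,c}\,t_{-b,c}\,t_{ab}.
\end{equation}
Indeed, the terms with $\phi_a$ cancel in the sum over $b$, and those with $\phi_b$ in the sum over $a$.

We call $x$ a \emph{solution} if all the $F_{abc}(x)$ vanish identically in $z$. By \eqref{inv}, $x^{-1}$ is then a solution too. The following lemma does not use that $U$ generates $X$.

\begin{lem}\label{ABC}
Each of $(A)$ and $(B)$ says that $x$ is a solution. Each of the two equations in $(C)$ is equivalent to $T_W|_\Theta=T_{-W}|_\Theta=0$. Condition $(B)$ implies $(C)$.
\end{lem}
\begin{proof}
For $n+m$ odd, clearing denominators turns the left side of \eqref{A} into a non-zero constant times
\begin{multline*}
\frac{w_1w_2}{c_1c_2}\,\theta\,\theta_{A+U+V+W}-\frac{w_1c_3}{w_3c_1}\,\theta_{A+U}\theta_{V+W}\\
+\frac{w_2c_3}{w_3c_2}\,\theta_{A+V}\theta_{U+W}-\theta_{A+W}\theta_{U+V}=-\frac{c_3}{w_3}\,F_{UVW}.
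\end{multline*}
For $n+m$ even we get $-c_3w_3F_{U,V,-W}(z+W)$ in the same way. By (T3), the vanishing of these two functions is $(B)$. By \eqref{shift}, it implies the vanishing of all the $F_{abc}$.

The right side of $(C)$ minus the left side is $c_3(c_1c_2)^{\mp1}T_{\pm W}$, and $T_{-W}(z)=T_W(-z)$. This proves the second claim. The third follows from \eqref{syz} with $c=-W$, since $A\neq W$ in $X$ gives $\phi_{-W}|_\Theta\not\equiv0$.
\end{proof}

It remains to prove that $(C)$ makes $X$ a Prym variety. We first dispose of a degenerate position of the points.

\begin{lem}\label{degenerate}
If $(C)$ holds, then it holds for some data with the same $U$ and with $W\ne\pm U,\pm V$ in $X$.
\end{lem}
\begin{proof}
The three coefficients in the upper equation $(C)$ can take arbitrary non-zero values, so the choice of the vectors representing our points is immaterial. Suppose then that $W=-U$ or $W=-V$. The points being distinct, we have $V\ne\pm U$ in $X$. Two terms of the upper equation vanish on $\Theta$, and the other two have the common factor $\theta_{2W}$. Cancelling it and using (T1), we get on all of $X$
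$$
\theta_{U+V}\theta_{-U-V}-\alpha\,\theta_{U-V}\theta_{V-U}=\beta\,\theta^2,\qquad\alpha\ne0.
$$
Here $\beta\neq0$, because $U+V\ne\pm(U-V)$ in $X$. Translating by $V\pm U$ and restricting to $\Theta$ gives $-\alpha\theta_{2U}\theta_{2V}=\beta\theta_{V+U}^2$ and $\theta_{-2U}\theta_{2V}=\beta\theta_{V-U}^2$. Hence $\alpha\theta_{2U}\theta_{V-U}^2+\theta_{-2U}\theta_{V+U}^2=0$ on $\Theta$. This is $(C)$ for $(U,-U,V)$ in place of $(U,V,W)$.
\end{proof}

\section{Formal wave solutions}

In this section and the next we assume that $(C)$ holds, that $U$ generates $X$, and that $W\ne\pm U,\pm V$ in $X$; the case $V=-U$ is allowed. Note that $2U$ also generates $X$.

\begin{lem}\label{regular}
Let $R_{ac}$, for $a=\pm U$ and $c=\pm W$, be holomorphic functions on $\bbC^g$ such that
\begin{itemize}
\item[(i)] $R_{ac}(z)$ is a non-zero constant multiple of $R_{-a,-c}(z+a+c)$;
\item[(ii)] the restriction $\rho_c$ of $R_{ac}/t_{ac}$ to $\{\theta=0\}$ does not depend on $a$.
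\end{itemize}
Then $\rho_c$ is holomorphic on $\{\theta=0\}$.
\end{lem}
\begin{proof}
Let $\Sigma_c\subset\{\theta=0\}$ be the set where $\rho_c$ is not holomorphic. For either $a$, it is the set of points of $\bbC^g$ at which the germ of $R_{ac}$ is not in the ideal $(\theta,\theta_{a+c})$. By (i), $\Sigma_c+a+c=\Sigma_{-c}$ for both $a$, and so $\Sigma_c+2U=\Sigma_c$. Since $\Theta$ contains no orbit of $2U$, the set $\Sigma_c$ is empty.
\end{proof}

We look for solutions near $A=-V$, $w_V=\infty$. Put
$$
A=-V+\xi,\qquad w_V=s^{-1},\qquad w_a=\g_{Va}^{-1}e^{\eta_a}\quad(a=\pm U,\pm W;\ \ \eta_{-a}=-\eta_a).
$$
For $a=\pm U$ and $c=\pm W$, the function
\begin{equation}\label{E}
E_{ac}:=sF_{aVc}=\g_{ac}\big(e^{\eta_a+\eta_c}\,\theta\,\theta_{\xi+a+c}-\theta_\xi\,\theta_{a+c}\big)+s\,(\phi_at_{Vc}+\phi_ct_{aV})
\end{equation}
is holomorphic in $s,\xi,\eta_U,\eta_W$. Two applications of \eqref{shift} give
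\begin{equation}\label{Eshift}
E_{ac}(z)=-e^{\eta_a+\eta_c}E_{-a,-c}(z+a+c)=-w_a\g_{ac}\g_{Vc}\,F_{-a,-V,c}(z+a+V).
\end{equation}

\begin{prop}\label{formal}
There are formal power series $\xi(s),\eta_U(s),\eta_W(s)$ without constant terms for which the four $E_{ac}$ vanish. Consequently there is a sequence of solutions with $s\neq0$ and $(s,\xi,\eta_U,\eta_W)\to0$.
\end{prop}
\begin{proof}
For $\xi=0$, $\eta=0$ we have $E_{ac}=O(s)$. Suppose that $E_{ac}=s^kR_{ac}+O(s^{k+1})$ for all $a,c$, with $k\ge1$. The function $E_{ac}$ has the factors of automorphy of $\theta\,\theta_{\xi+a+c}$, so $R_{ac}$ is a section of $\cO(\Theta+\Theta_{a+c})$. By \eqref{Eshift} we have $R_{ac}(z)=-R_{-a,-c}(z+a+c)$ and $F_{a,-V,c}=O(s^k)$. Since $T_c|_\Theta=0$, the coefficient of $s^{k-1}$ in \eqref{syz} reads
$$
t_{-V,c}\,\big(t_{-U,c}\,R_{Uc}-t_{Uc}\,R_{-U,c}\big)=0\quad\text{on }\Theta .
$$
Thus Lemma \ref{regular} applies, and by (T2) $\rho_W=\partial_\delta\theta|_\Theta$ for some $\delta\in\bbC^g$.

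Add $s^k\delta$ to $\xi$ and $s^kh_a$ to $\eta_a$, where $h_{-a}=-h_a$ are constants. By \eqref{E}, this leaves the lower orders unchanged and adds to $R_{ac}$ the function
$$
\g_{ac}\big((h_a+h_c)\,\theta\,\theta_{a+c}+\theta\,\partial_\delta\theta_{a+c}-\theta_{a+c}\,\partial_\delta\theta\big).
$$
The new $R_{\pm U,W}$ vanish on $\Theta$, so by (T1) they are constant multiples of $\theta\,\theta_{\pm U+W}$. Choose the two numbers $h_W\pm h_U$ so that both become zero. By \eqref{Eshift} the new $R_{\pm U,-W}$ are then zero as well, which completes the induction.

It follows that no power of $s$ lies in the ideal of $\bbC\{s,\xi,\eta_U,\eta_W\}$ generated by the $E_{ac}(z)$, $z\in\bbC^g$. The last assertion now follows from the analytic Nullstellensatz.
\end{proof}

\section{The spectral curve}

Let $G$ be the quotient of the group $\bbC^g\times(\bbC^*)^3$ by the subgroup generated by
$$
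(0,-1,-1,-1)\quad\text{and}\quad\big(k+Bl,\,e^{2\pi i(l,U)},\,e^{2\pi i(l,V)},\,e^{2\pi i(l,W)}\big),\qquad k,l\in\bbZ^g .
$$
Each of these elements multiplies all the $\phi_a$ and $F_{abc}$ by one common invertible factor. The products $w_1w_2,w_1w_3,w_2w_3$ identify $G$ with the fibre product of the $\bbC^*$-bundles of three line bundles on $X$. So $G$ is an algebraic variety, and for any labels $a,b$ and any fixed $z$
\begin{equation}\label{rational}
w_aw_b\,\theta(z+A+a+b)/\theta(z+A)
\end{equation}
is a rational function on it. Each $F_{abc}(z)/w_a$ is a Laurent polynomial in the fibre coordinates whose coefficients are theta functions of $A$. Hence the solutions form an algebraic subset $S\subset G$. It is stable under inversion, and it is infinite by Proposition \ref{formal}.

Choose an irreducible closed curve $S_0\subset S$. Let $N^\circ$ be its normalization, $N$ the smooth completion of $N^\circ$, and $f:N\to X$ the map given by $A$.

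\medskip
\noindent{\bf The points at infinity.} Near any point of $N$ we can choose $A$ holomorphic. The products $w_aw_b$ are then meromorphic, and we put $v_a:=\frac12\ord w_a^2=-v_{-a}$. All the $v_a$ vanish exactly at the points of $N^\circ$.

\begin{lem}\label{infinity}
If $v_a<0$ at $p\in N$, then $f(p)=-a$, $v_a\in\bbZ$, and $v_b=0$ for the four labels $b\ne\pm a$.
\end{lem}
\begin{proof}
It suffices to treat a label $a$ for which $v_a$ is minimal. Complete it to a triple with $v_a\le v_b\le v_c\le0$. For general $z$, the four terms of $F_{abc}=0$ have orders $v_a$, $v_b$, $v_c$ and $v_a+v_b+v_c$. The minimum must be attained twice, so $v_b=v_c=0$ and $v_a=\ord w_aw_b\in\bbZ$. Changing the sign of $c$ if necessary, we may assume that $b+c\ne0$ in $X$. The two leading terms then give $\Theta_{A+a}+\Theta_{b+c}=\Theta+\Theta_{A+a+b+c}$ at $p$, and (T1) yields $A+a=0$ in $X$.
\end{proof}

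Let $D_a$ be the polar divisor of $w_a$, so that $D_{-a}$ is its divisor of zeros. The divisor of \eqref{rational} on $N$ shows that $\hat f(a+b)=[D_{-a}-D_a+D_{-b}-D_b]$. Taking $a=b$, we see that $D_a$ and $D_{-a}$ have the same degree $d_a$. Hence
\begin{equation}\label{endo}
f_*\hat f(a+b)=2d_a\,a+2d_b\,b .
\end{equation}
The map $f$ is not constant: either $f(N)$ contains two points $\pm a$, or $S_0$ is complete and cannot lie in a fibre of $G\to X$. So $\hat f\ne0$. As $2U$ generates $X$, we get $\hat f(2U)\ne0$, and thus $d_U>0$. In particular $\pm U\in f(N)$, and $f_*$ is onto.

\medskip
\noindent{\bf A kernel on $N\times N$.} For two solutions $x=(A,w)$ and $y=(A',w')$ put
\begin{align*}
R_{ab}(x,y)&:=\phi_a(x)\phi_b(y)-\phi_b(x)\phi_a(y),\\
Q_{ab}(x,y)&:=\g_{ab}\big(\theta_{A+A'}\,\theta_{a+b}-w_aw_bw'_aw'_b\,\theta\,\theta_{A+A'+a+b}\big).
\end{align*}
Equation \eqref{A} is the discrete Moutard equation, and in the language of \cite{ns} the next lemma computes the potential of the Moutard transformation attached to two of its solutions.

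\begin{lem}\label{kernel}
If $A+A'\ne0$ in $X$, there is a number $\kappa(x,y)=-\kappa(y,x)$ such that
\begin{equation}\label{RQ}
R_{ac}(x,y)=\kappa(x,y)\,Q_{ac}(x,y)\qquad\text{for }a=\pm U,\ c=\pm W .
\end{equation}
\end{lem}
\begin{proof}
From the definitions,
\begin{equation}\label{Rshift}
R_{ac}(z)=-w_aw_cw'_aw'_c\,R_{-a,-c}(z+a+c),
\end{equation}
and the same identity holds for $Q$. For every triple we have on $\Theta$
$$
0=\phi_c(y)F_{abc}(x)-\phi_c(x)F_{abc}(y)=R_{ac}\,t_{bc}-R_{bc}\,t_{ac}.
$$
So for $c=\pm W$ the ratio $R/t$, which is symmetric in its two labels, has the same restriction to $\Theta$ for the pairs $\{-U,c\}$, $\{-V,c\}$, $\{U,c\}$, $\{U,-V\}$. None of these denominators vanishes identically on $\Theta$. Thus $R_{ac}/t_{ac}$ has the same restriction for all $a=\pm U$, $c=\pm W$. By Lemma \ref{regular} it is a holomorphic section of $\cO(\Theta_{A+A'})|_\Theta$, and by (T2) it equals $\kappa\,\theta_{A+A'}$ for a constant $\kappa$.

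Now the functions $R_{ac}-\kappa Q_{ac}$ vanish on $\Theta$, and by \eqref{Rshift} also on $\Theta_{a+c}$. Dividing by $\theta\,\theta_{a+c}$ we get sections of $\cO(\Theta_{A+A'}-\Theta)$, which are zero. Finally, $R$ is skew and $Q$ is symmetric in $x,y$.
\end{proof}

Choosing local lifts $x,y$ of points $p,q\in N^\circ$, we view $\kappa$ locally as a meromorphic function on $N^\circ\times N^\circ$. Its divisor does not depend on the lifts. Let $\Delta\subset N\times N$ be the diagonal. If $S_0$ is stable under inversion, let $\s$ be the induced involution of $N$ and $\Delta'$ its graph; then $f\s=-f$, so $\s\neq1$. Otherwise put $\Delta'=0$.

\begin{lem}\label{divisor}
On $N^\circ\times N^\circ$ we have $\dv\kappa=\Delta-\Delta'$.
\end{lem}
\begin{proof}
Let $\dv R$ be the greatest common divisor of the functions $R_{U,\pm W}(x,y;z)$, $z\in\bbC^g$, and define $\dv Q$ likewise. Then $\dv\kappa=\dv R-\dv Q$.

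Suppose that $R_{U,\pm W}(x,y)\equiv0$ for two solutions $x,y$. Then $\Theta_{A+U}+\Theta_{A'+W}=\Theta_{A+W}+\Theta_{A'+U}$, so $A=A'$ in $X$. Choose the lifts with $A=A'$ in $\bbC^g$. We get $w_1w_3^{\mp1}=w_1'(w_3')^{\mp1}$, and after a change of sign of $w'$ we have $w_1=w_1'$ and $w_3=w_3'$. The equation $F_{UVW}=0$ is linear in $w_2$, and the coefficient of $w_2$ restricts to $\theta_{A+V}t_{WU}$ on $\Theta$. So $x=y$ in $G$, unless $A=A'=-V$ in $X$.

Since $f$ is finite and $N^\circ\to S_0$ is birational, it follows that $\dv R$ is supported on $\Delta$. The derivative of $R_{UW}$ in $q$ at $q=p$ is $\phi_U\dot\phi_W-\phi_W\dot\phi_U$. On $\Theta_{A+W}$ it equals $w_3\,\phi_U\,\partial_{\dot A}\theta_{A+W}$, which is non-zero by (T2) when $\dot A\ne0$. Hence $\dv R=\Delta$.

The identity
$$
Q_{ac}(x,y;z)=-\g_{ac}\,w_cw_a'\,R_{a,-c}(x,y^{-1};z+A'+c)
$$
reduces $Q$ to the case just treated. If $S_0\neq S_0^{-1}$, then $x=y^{-1}$ for only finitely many $(p,q)$, and $\dv Q=0$. Otherwise $\dv Q=(1\times\s)^*\Delta=\Delta'$.
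\end{proof}

For general $z$ define
$$
h_z(p,q):=\frac{\kappa(x,y)\,\theta(z+A+A')}{\phi_U(x;z)\,\phi_U(y;z)}
=\Big(\frac{\phi_W(y)}{\phi_U(y)}-\frac{\phi_W(x)}{\phi_U(x)}\Big)\,\frac{\theta_{A+A'}}{Q_{UW}(x,y)} .
$$
Both factors on the right are independent of the lifts and meromorphic on $N\times N$, so $h_z$ is a skew rational function. Put $\mu(p,q)=f(p)+f(q)$. The complement of $N^\circ\times N^\circ$ consists of horizontal and vertical curves, so Lemma \ref{divisor} gives
\begin{equation}\label{divh}
\dv h_z=\Delta-\Delta'+\mu^*\Theta_z-L_z\times N-N\times L_z ,
\end{equation}
where $L_z$ is a divisor on $N$ which agrees with $f^*\Theta_{z+U}$ on $N^\circ$.

\begin{cor}\label{class}
The curve $S_0$ is stable under inversion, $\hat ff_*=1-\s$, $f_*\hat f=2$, and $d_W>0$. If $\s$ has $2r$ fixed points, then $N$ has genus $2g+1-r$, and $h^0(L_z)=r$.
\end{cor}
\begin{proof}
Restrict \eqref{divh} to $\{p\}\times N$ for general $p$. We get
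\begin{equation}\label{Lz}
L_z\sim p-\s p+f^*\Theta_{z+f(p)},
\end{equation}
with the term $\s p$ absent if $\Delta'=0$. Varying $p$ gives $\hat ff_*=1-\s$, or $\hat ff_*=1$ if $\Delta'=0$. As $f_*$ is onto, it follows that $f_*\hat f=2$, or $f_*\hat f=1$, respectively. The second case contradicts \eqref{endo} for $a=b=U$, because $U$ has infinite order. In the first case \eqref{endo} gives $d_U=1$, and then $2d_WW=2W\ne0$.

Thus $(1-\s)J(N)=\hat f(X)$ has dimension $g$, and Hurwitz's formula gives the genus of $N$. By \eqref{Lz} and (T4) we have $\deg L_z=2g$, so $\chi(L_z)=r$. Lemma \ref{nonspecial} gives $h^1(L_z)=0$.
\end{proof}

\noindent{\bf The nodes.} We now know that $f_*[N]$ is twice the minimal class. This alone does not identify $X$ with a Prym variety (see \cite{wel2}); we must still show that $f$ glues the fixed points of $\s$ in pairs.

\begin{lem}\label{independent}
If $p_1,\dots,p_m\in N^\circ$ have distinct images in $X$, then for general $z$ the functions $h_z(p_j,\cdot)$ are linearly independent.
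\end{lem}
\begin{proof}
Fix lifts $x_j=(A_j,w^j)$ of the $p_j$. It is equivalent to consider the functions $k_j(z,y):=\kappa(x_j,y)\,\theta(z+A_j+A')$ of a lift $y$ of a general point $q\in N$. They are non-zero by Lemma \ref{divisor}. Take a counterexample with $m\ge2$ minimal. For general $z$ there is then a unique relation
\begin{equation}\label{rel}
\sum_j b_j(z)\,k_j(z,\cdot)=0,\qquad b_1=1.
\end{equation}
The $b_j$ are non-zero, and meromorphic by Cramer's rule. By uniqueness, $b_2\theta_{A_2}/\theta_{A_1}$ is a function on $X$. So $\dv b_2$ is a divisor on $X$ linearly equivalent to $\Theta_{A_1}-\Theta_{A_2}$, and hence non-zero.

Let $a=U$ and $c=\pm W$. Let $q$ tend to a point of $D_{-c}$, which exists since $d_W>0$. By Lemma \ref{infinity}, $w'_c\to0$, while $w'_a$ has a finite non-zero limit. Therefore
$$
\frac{k_j(z,y)}{\phi_a(y)}=\frac{R_{ac}(x_j,y)}{\phi_a(y)}\cdot\frac{\theta_{A_j+A'}}{Q_{ac}(x_j,y)}\ \longrightarrow\ -\frac{\phi_c(x_j)}{t_{ac}},
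$$
and \eqref{rel} gives $\sum b_j\phi_c(x_j)=0$. In the same way a point of $D_{-a}$ gives $\sum b_j\phi_a(x_j)=0$. Hence $\sum b_jR_{ac}(x_j,y)=0$ for all $y$. But \eqref{RQ} can be written as
$$
R_{ac}(x_j,y)=t_{ac}\,k_j(z,y)-\g_{ac}\,w_a^jw_c^j\,w'_aw'_c\,\theta\,k_j(z+a+c,y).
$$
It follows that $\sum b_j(z)\,w_a^jw_c^j\,k_j(z+a+c,\cdot)=0$. By uniqueness, $b_2(z+a+c)$ is a constant multiple of $b_2(z)$. So the non-zero divisor $\dv b_2$ is invariant under $U+W$ and $U-W$, and thus under $2U$. This is impossible.
\end{proof}

\begin{lem}\label{pairs}
The $2r$ fixed points of $\s$ form $r$ pairs, the two points of each pair having the same image in $X$.
\end{lem}
\begin{proof}
The fixed points $q_i$ lie in $N^\circ$, since $\s$ exchanges the disjoint divisors $D_a$ and $D_{-a}$. They satisfy $2f(q_i)=0$. Take $z$ general, so that $\theta(z)\neq0$ and $L_z$ contains no $q_i$. On $\{q_i\}\times N$ the terms $\Delta$ and $\Delta'$ of \eqref{divh} cancel:
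$$
\dv h_z(q_i,\cdot)=f^*\Theta_{z+f(q_i)}-L_z .
$$
So these functions lie in the $r$-dimensional space $H^0(L_z)$. By Lemma \ref{independent}, the $q_i$ have at most $r$ distinct images.

It remains to exclude $f(q_1)=f(q_2)=f(q_3)$ for three distinct fixed points. In that case the three functions $h_z(q_i,\cdot)$ have the same divisor, and so are proportional. For $i\ne j$ the point $(q_i,q_j)$ lies on none of the divisors in \eqref{divh}, so $h_{ij}:=h_z(q_i,q_j)$ is finite and non-zero. Proportionality gives $h_{12}h_{23}h_{31}=h_{21}h_{32}h_{13}$, which contradicts $h_{ij}=-h_{ji}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{direct} and Lemmas \ref{ABC} and \ref{degenerate}, we only have to identify $X$ under the assumptions of this section. Glue each pair of Lemma \ref{pairs} to a node. We obtain an irreducible Beauville pair $(\G,\s)$ of arithmetic genus $2g+1$, and $f$ descends to $f_\G:\G\to X$, with $f_\G\s=-f_\G$. The homomorphism $v\mapsto f_\G^*\cO(\Theta-\Theta_v)$ therefore maps $X$ to the Prym variety $P\subset J(\G)$, and its composition with $\iota$ is $\hat f$.

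Since $f_*\hat f=2$, the polarization of $J(N)$ pulls back to $2\Theta$ on $X$. It also pulls back to twice the principal polarization of $P$. So the principal polarization of $P$ pulls back to that of $X$. As $\dim P=g$, the map $X\to P$ is an isomorphism of ppav's.
\end{proof}

\section{The generating hypothesis}

The idea of testing quadrisecant conditions on ppav's that contain an elliptic curve of degree two goes back to Beauville and Debarre \cite{bd}.

\begin{prop}\label{example}
For every $g\ge7$ there is an indecomposable ppav $X\notin\overline{\cP}_g$ on which $(A)$, $(B)$ and $(C)$ hold, with non-zero constants, for some distinct points $A,U,V,W\in X\setminus X[2]$. Moreover, the two quadrisecant planes are distinct, and $\bbZ U+\bbZ V$ is Zariski dense in $X$.
\end{prop}
\begin{proof}
Let $X$ have a very general period matrix of the form
$$
B=\begin{pmatrix}\tau&\ell^t/2\\ \ell/2&B'\end{pmatrix},\qquad \ell=(1,0,\dots,0)^t\in\bbZ^{g-1},
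$$
where $\tau$ and $B'$ are period matrices of sizes $1$ and $g-1$. This family has dimension $1+g(g-1)/2>3g\geq\dim\overline{\cP}_g$, so $X\notin\overline{\cP}_g$. The images of $\bbC\times0$ and $0\times\bbC^{g-1}$ in $X$ are the elliptic curve $E=\bbC/(\bbZ+2\tau\bbZ)$ and a simple abelian variety $Y$. They are the only non-zero proper abelian subvarieties, and both contain the non-zero point $(\tau,0)\equiv(0,\ell/2)$. So $X$ is indecomposable, and $K$ embeds $X/\pm1$ (see \cite{bl}).

Take very general $U\in0\times\bbC^{g-1}$ and $A,V,W\in\bbC\times0$. Then $U$ generates $Y$ and $V$ generates $E$. The components of $\zeta\mapsto\wt K(U/2+(\zeta,0))$ have period $1$, and are multiplied by $e^{-8\pi i(\zeta+\tau)}$ under $\zeta\mapsto\zeta+2\tau$. So they are sections of $\cO_E(4\cdot0)$. The curve $U/2+E$ is disjoint from its negative, so $K$ embeds it. Its image is a smooth quartic of genus one, hence spans a $\bbP^3$, and the embedding is given by the complete system $|4\cdot0|$. On such a curve no three points are collinear, and four distinct points are coplanar if and only if their sum in $E$ is zero.

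Since $K$ is even, the eight points in $(B)$ are $K\big(U/2+(\pm A\pm V\pm W)/2\big)$, divided into quadruples by the product of the three signs. They are distinct, and in each quadruple the sum of the $E$-components is zero. So each quadruple satisfies a linear relation with non-zero coefficients, which is $(B)$. Conditions $(A)$ and $(C)$ follow by Lemma \ref{ABC}. The planes are distinct because a plane meets the quartic in only four points.
\end{proof}

\begin{rem}\label{boundary}
In \cite{gk} the conditions are extended from $\cP_g$ to all of $\overline{\cP}_g$ by passing to the limit. What this gives is the following. Let $X\in\overline{\cP}_g$ be indecomposable. Along a family of Prym varieties tending to $X$, the Abel--Prym curves, being of degree $2g$, have a limit curve. For four general points on one of its components, the eight Kummer points in $(B)$ are distinct, and both quadruples are linearly dependent by continuity. If all the coefficients are non-zero, then $(A)$, $(B)$ and $(C)$ hold, although $U$ need not generate $X$. Otherwise $K(X)$ has a trisecant, and $X$ is a Jacobian by \cite{kr}. For Jacobians not covered by Theorem \ref{main} we claim only the linear dependence, and not that the coefficients are non-zero.
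\end{rem}

\end{document}
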